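\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Virial coefficients to all orders in heat kernel coefficients,\\ and the exact range of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give every virial coefficient of an ideal quantum gas to every order in the heat kernel coefficients, with an error bound that is uniform in the virial order. We also find the exact range of densities in which the series converges. For a large smooth container of any shape, the radius of convergence in $N\lambda^{d}/V$ tends to $\pi$ for $d=2$ and to the condensation density $\zeta(d/2)$ for $d\geq3$. In two and three dimensions this differs from the known infinite-volume radii, $2\pi$ and about $18.5$. For $d\geq4$ the radius equals the finite-size critical density to within the thermal fluctuation. Confined space and spheres are treated as examples. On $S^{3}$, where all heat kernel corrections vanish, the radius has a shift of order $\lambda\ln\lambda$, whose coefficient we compute.
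\end{abstract}

\section{Introduction}

The virial expansion writes the pressure of a gas as a power series in the density \cite{Mayer}. For an ideal quantum gas its coefficients measure the exchange interaction, and the natural variable is $\rho=N\lambda^{d}/V$, where $\lambda$ is the thermal wavelength. To use the series one needs both its coefficients and its radius of convergence. In infinite flat space the radius has been studied for a long time. It is $2\pi$ in two dimensions. In three dimensions Fuchs \cite{Fuchs}, following Widom \cite{Widom}, showed that it far exceeds the condensation density $\zeta(3/2)\approx2.612$. Numerical work puts it near $18.5$ \cite{JH,ZK}, and Olaussen and Sudb\o{} \cite{OS} located the responsible singularities.

In a finite or curved space, the geometry enters through the heat kernel expansion \cite{Vassilevich}. This expansion has been applied to condensation in cavities \cite{KT} and to the thermodynamic limit \cite{Weiss}. Zhang and Liu \cite{ZL} used it to correct the second virial coefficient. The closest work to ours is that of Xu and Xie \cite{XX}. They obtained $b_{2},b_{3},b_{4}$ through order $\lambda^{2}$ with a boundary and through order $\lambda^{4}$ without one, with further terms for some spheres. These calculations treat a few coefficients and do not control the sum of the series. As far as we know, its radius of convergence in a finite system has not been determined.

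In this paper, we treat all coefficients and all orders together. We prove a remainder bound that can be summed over the virial order, and we show that the range of densities it covers is the largest possible. The range ends at $\rho=\pi$ for $d=2$ and at $\rho=\zeta(d/2)$ for $d\geq3$. Thus the virial series of a three-dimensional container does locate Bose-Einstein condensation, although the infinite-volume series does not.

The plan is as follows. Section 2 derives the coefficients. Section 3 proves the remainder bound and finds the radius. Section 4 applies the results to confined space and spheres, and section 5 concludes. Three proofs are given in the appendices.

\section{The relation between the two sets of coefficients to all orders}

Let $D$ be $-\nabla^{2}$ plus a smooth potential on a smooth, compact, connected manifold of dimension $d\geq2$ and volume $V$. If there is a boundary, we impose Dirichlet or Neumann conditions. Adding a constant to $D$ only rescales the fugacity $z$, so we normalize the eigenvalues as $0=E_{0}<E_{1}\leq\cdots$. Put
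\[
s=\frac d2,\qquad t=\frac{\lambda^{2}}{4\pi},\qquad v=\frac{V}{\lambda^{d}},\qquad K(t)=\sum_{j}e^{-tE_{j}}.
\]
The limit $t\to0$ is equivalent to dilating the system at fixed temperature. The heat kernel expansion \cite{Vassilevich} is the asymptotic series
\begin{equation}
f(t)\equiv\frac{K(t)}{v}\sim\sum_{k=0,\frac12,1,\cdots}a_{k}t^{k},\qquad a_{k}=\frac{B_{k}}{V},\quad a_{0}=1. \label{hk}
\end{equation}

As in \cite{XX}, we work in the grand canonical ensemble with $PV=k_{B}T\ln\Xi$. For bosons the density is
\begin{equation}
\rho=F_{t}(z)\equiv\frac1v\sum_{j}\frac{z}{e^{tE_{j}}-z}=\sum_{l=1}^{\infty}f(lt)\frac{z^{l}}{l^{s}}, \label{F}
\end{equation}
where the last form holds for $|z|<1$. The virial coefficients are defined by
\begin{equation}
p\equiv\frac{\ln\Xi}{v}=\sum_{n=1}^{\infty}b_{n}(t)\rho^{n},\qquad b_{1}=1. \label{virial}
\end{equation}
Since $dp=\rho\,dz/z$, Cauchy's formula gives
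\begin{equation}
b_{n}(t)=\frac{1}{2\pi in}\oint F_{t}(z)^{1-n}\frac{dz}{z}, \label{contour}
\end{equation}
taken around a small circle about the origin.

For $n\geq2$, let $\mathbf m=(m_{2},\dots,m_{n})$ run over the nonnegative integers with $\sum_{l}(l-1)m_{l}=n-1$, and put $|\mathbf m|=\sum_{l}m_{l}$. The multinomial theorem turns eq.~(\ref{contour}) into Mayer's inversion formula \cite{Mayer,OS}, which here reads
\[
b_{n}(t)=\sum_{\mathbf m}C_{\mathbf m}\prod_{l}\left[\frac{f(lt)}{f(t)^{l}}\right]^{m_{l}},\qquad
C_{\mathbf m}=\frac{(-1)^{|\mathbf m|}(n+|\mathbf m|-2)!}{n\,(n-2)!}\prod_{l}\frac{l^{-sm_{l}}}{m_{l}!}.
\]
Define $c_{k}$ by $\ln f(t)\sim\sum_{k>0}c_{k}t^{k}$. For example, $c_{1/2}=a_{1/2}$ and
\begin{align*}
c_{3/2}&=a_{3/2}-a_{1/2}a_{1}+\tfrac13a_{1/2}^{3},\\
c_{2}&=a_{2}-\tfrac12a_{1}^{2}-a_{1/2}a_{3/2}+a_{1/2}^{2}a_{1}-\tfrac14a_{1/2}^{4}.
\end{align*}
The product over $l$ in $b_{n}(t)$ is then an exponential. Expanding it gives $b_{n}(t)\sim\sum_{k}b_{n,k}t^{k}$, with
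\begin{equation}
b_{n,k}=\sum_{\mathbf m}C_{\mathbf m}\sum_{\sum_{\alpha}\alpha j_{\alpha}=k}\;\prod_{\alpha=\frac12,1,\frac32,\cdots}\frac{1}{j_{\alpha}!}\Big[c_{\alpha}\sum_{l}m_{l}(l^{\alpha}-l)\Big]^{j_{\alpha}}, \label{bnk}
\end{equation}
where the $j_{\alpha}$ are nonnegative integers. This is a finite sum for every $n$ and $k$.

The coefficient $c_{1}$ never contributes. Two observations made in \cite{XX} for $n\leq4$ therefore hold for all $n$. The terms of order $\lambda$ and $\lambda^{2}$ involve only $B_{1/2}$, and without a boundary the first correction is proportional to $2VB_{2}-B_{1}^{2}$.

The first correction can be summed over $n$. Let $g_{\sigma}(z)=\sum_{l}z^{l}/l^{\sigma}$, and suppose that $c_{\alpha}=0$ for all $\alpha<k$ other than $\alpha=1$. Setting $c_{1}=0$, we have $\rho=g_{s}+c_{k}t^{k}g_{s-k}+\cdots$ and $p=g_{s+1}+c_{k}t^{k}g_{s+1-k}+\cdots$. Eliminating $z$ at fixed $\rho$ gives
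\begin{equation}
\sum_{n}b_{n,k}\rho^{n}=c_{k}\left[g_{s+1-k}(z)-\frac{g_{s}(z)g_{s-k}(z)}{g_{s-1}(z)}\right],\qquad g_{s}(z)=\rho. \label{lead}
\end{equation}

\section{The range of convergence}

Let $R(t)$ be the radius of convergence of the series (\ref{virial}), and set
\[
r_{2}=\pi,\qquad r_{d}=\zeta(d/2)\quad(d\geq3).
\]
Our main result is the following.

\begin{theorem}\label{main}
(a) $R(t)\to r_{d}$ as $t\to0$.

(b) For every $r<r_{d}$ and $M=0,\frac12,1,\cdots$ there are $C,t_{0}>0$ such that, for all $n\geq2$ and $0<t<t_{0}$,
\begin{equation}
\Big|b_{n}(t)-\sum_{k\leq M}b_{n,k}t^{k}\Big|\leq\frac{Ct^{M+1/2}}{r^{n}},\qquad|b_{n,k}|\leq\frac{C}{r^{n}}\quad(k\leq M). \label{uniform}
\end{equation}
No $r>r_{d}$ has this property.
\end{theorem}

Part (b) allows us to sum over $n$. The heat kernel expansion of the whole equation of state therefore holds, to every order, uniformly for $|\rho|\leq r<r_{d}$.

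To describe finite $t$, we introduce the critical particle number and its thermal fluctuation,
\[
N_{c}=\sum_{j\geq1}\nu_{j},\qquad\Delta^{2}=\sum_{j\geq1}\nu_{j}(1+\nu_{j}),\qquad\nu_{j}=\frac{1}{e^{tE_{j}}-1}.
\]
Note that $vR(t)$ is the radius of convergence in the particle number $N$.

\begin{theorem}\label{finite}
(a) At every temperature, $K(t)\leq vR(t)\leq N_{c}+3\Delta+2$.

(b) If $d\geq4$ and $t$ is small enough, then $|vR(t)-N_{c}|\leq3\Delta+2$.
\end{theorem}

\subsection{An exact formula for the radius}

Let $\Omega=\mathbb C\setminus[1,\infty)$, and call $[1,\infty)$ the cut. By eq.~(\ref{F}), $F_{t}$ is meromorphic, with all poles on the cut and the first at $z=1$. It increases on $(-\infty,1)$, and $\im F_{t}(z)$ has the sign of $\im z$. Hence its only zero in $\Omega$ is a simple zero at $z=0$. Call a set $U$ admissible if it is bounded and open, contains $0$, and has its closure in $\Omega$.

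\begin{lemma}\label{minimax}
$R(t)=\sup_{U}\min_{\partial U}|F_{t}|$, where $U$ runs over the admissible sets. In particular, $R(t)\leq\max_{\Gamma}|F_{t}|$ for every path $\Gamma$ from $0$ to the cut.
\end{lemma}

The lower bound is the argument of Lebowitz and Penrose \cite{LP}, with their circle replaced by a general contour. The sign property of $F_{t}$ makes it exact.

\begin{proof}
Let $z(\rho)$ be the inverse of $F_{t}$ near $0$. Since $p'=1+\rho\,[\ln(z/\rho)]'$, we have $R\geq r$ exactly when $z(\rho)/\rho$ extends to $|\rho|<r$ as an analytic function without zeros.

Suppose that $|F_{t}|\geq r$ on $\partial U$. By Rouch\'e's theorem, $F_{t}-\rho$ has exactly one zero in $U$ for each $|\rho|<r$. This zero is analytic in $\rho$ and vanishes only at $\rho=0$. Hence $R\geq r$.

Conversely, the identity $F_{t}(z(\rho))=\rho$ persists on $|\rho|<R$. So $z(\rho)$ is injective, avoids the poles, and is real exactly when $\rho$ is real. The image of $(-R,R)$ is an interval that contains $0$ but not $1$. Thus $z(\rho)\in\Omega$. For $r<R$, the image $U$ of $|\rho|<r$ is admissible, and $|F_{t}|=r$ on $\partial U$.

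Finally, a path from $0$ to the cut meets the boundary of every admissible set.
\end{proof}

The contours we need leave the unit disc, where the power series in eq.~(\ref{F}) diverges. The heat kernel expansion nevertheless remains valid on them. We continue each $g_{\sigma}$ analytically to $\Omega$.

\begin{lemma}\label{slit}
For every $M$, uniformly on compact subsets of $\Omega$,
\[
F_{t}(z)=\sum_{k\leq M}a_{k}t^{k}g_{s-k}(z)+O(t^{M+1/2}).
\]
\end{lemma}

\begin{proof}
Let $e_{L}(z)$ be the remainder after order $L\geq s$. Since $f(u)=O(u^{s})$ for large $u$, we have $|f(u)-\sum_{k\leq L}a_{k}u^{k}|\leq Cu^{L+1/2}$ for all $u>0$. By eq.~(\ref{F}), $e_{L}=O(t^{L+1/2})$ on $|z|\leq\frac12$.

On any compact subset of $\Omega$, $|1-zy|$ is bounded below for $0\leq y\leq1$. Hence $|F_{t}|\leq Cf(t)$ and $e_{L}=O(1)$ there. For a compact $Q\subset\Omega$, the two-constants theorem now gives $e_{L}=O(t^{\theta(L+1/2)})$ on $Q$, where $\theta>0$ depends only on $Q$. Choose $L\geq M$ with $\theta(L+\frac12)\geq M+\frac12$, and absorb the terms with $M<k\leq L$ into the remainder.
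\end{proof}

From now on we write $g=g_{s}$. For $d=2$, $g=-\ln(1-z)$ maps $\Omega$ conformally onto the strip $|\im\rho|<\pi$. For higher dimensions we prove the following in Appendix A.

\begin{lemma}\label{poly}
For $d\geq3$, $g$ extends continuously to both sides of the cut, $|g(z)|\to\infty$ as $z\to\infty$, and $|g(x\pm i0)|>g(1)=\zeta(s)$ for all $x>1$.
\end{lemma}

It follows that, for every $d\geq2$ and $r<r_{d}$, the set $U_{r}=\{z\in\Omega:|g(z)|<r\}$ is admissible and $|g|=r$ on its boundary.

\subsection{Bounds at finite size}

\begin{proof}[Proof of Theorem \ref{finite}(a)]
Put $y_{j}=e^{-tE_{j}}$. For $\re z=1$ and $0\leq y<1$,
\[
\re\frac{\bar z}{1-yz}=1+\frac{y(1-y)|z|^{2}}{|1-yz|^{2}}\geq1.
\]
Taking $y=cy_{j}$ with $0<c<1$ shows that $v|F_{t}|\geq cK(t)$ on the line $\re z=c$. On the upper half of the arc $|z|=L\geq2$, $\re z\leq c$, every term of the sum over $j$ in eq.~(\ref{F}) has its argument in $[\pi/3,\pi]$. The lower half is symmetric. So on this arc $v|F_{t}|\geq\frac12\sum_{j}Ly_{j}/(1+Ly_{j})$, which tends to infinity with $L$. Lemma \ref{minimax} gives $vR\geq cK$, and we let $c\to1$.

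For the upper bound put $w=1/z-1$. Then
\begin{equation}
vF_{t}=\frac1w+N_{e}(w),\qquad N_{e}(w)=\sum_{j\geq1}\frac{\nu_{j}}{1+(1+\nu_{j})w}. \label{w}
\end{equation}
Let $\delta=1/(2+2\Delta)$. Since $\nu_{j}\leq\Delta$, on $|w|=\delta$ we have $|(1+\nu_{j})w|\leq\frac12$, and hence
\begin{equation}
|N_{e}-N_{c}|\leq2\Delta^{2}\delta\leq\Delta,\qquad|vF_{t}-N_{c}|\leq3\Delta+2. \label{circle}
\end{equation}
Follow the real axis from $z=0$ to $w=\delta$, along which $F_{t}$ increases. Then follow a semicircle to $w=-\delta$, which lies on the cut. Lemma \ref{minimax} gives the bound.
\end{proof}

Part (b) is proved in Appendix B. To evaluate the bounds, put $f_{*}(u)=(4\pi u)^{s}[K(u)-1]/V$. This function decays exponentially at infinity and equals $f(u)+O(u^{s})$ near zero. We have
\[
\frac{N_{c}}{v}=\sum_{l}l^{-s}f_{*}(lt),\qquad\frac{\Delta^{2}}{v}=\sum_{l}l^{1-s}f_{*}(lt).
\]
Thus $\Delta/v$ is $O(t^{1/2})$ for $d=3$, $O(t\sqrt{\ln(1/t)})$ for $d=4$, and $O(t^{d/4})$ for $d\geq5$. Let $\chi$ be the indicator function of $u\leq1$. For all $u>0$,
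\[
f_{*}(u)=\begin{cases}
1+a_{1/2}\sqrt u\,\chi+O(\min(u,1)),&d=3,\\
1+a_{1/2}\sqrt u+a_{1}u\chi+O(\min(u^{3/2},u^{1/2})),&d=4,\\
1+a_{1/2}\sqrt u+a_{1}u+O(u^{5/4}),&d\geq5.
\end{cases}
\]
Summing over $l$ gives the usual finite-size expansion of $N_{c}$ (compare \cite{KT}). Theorem \ref{finite} then yields
\begin{align}
R(t)&\leq\zeta(\tfrac32)+a_{1/2}\sqrt t\,\ln\tfrac1t+O(\sqrt t), &&d=3, \label{R3}\\
R(t)&=\zeta(2)+a_{1/2}\zeta(\tfrac32)\sqrt t+a_{1}t\ln\tfrac1t+O\big(t\sqrt{\ln(1/t)}\big), &&d=4, \label{R4}\\
R(t)&=\zeta(s)+a_{1/2}\zeta(s-\tfrac12)\sqrt t+a_{1}\zeta(s-1)t+O(t^{5/4}), &&d\geq5. \label{R5}
\end{align}
If $D$ is not normalized to $E_{0}=0$, replace $a_{1}$ here by $B_{1}/V+E_{0}$.

\subsection{The limit of the radius and the uniform remainder}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Lemmas \ref{minimax} and \ref{slit}, applied to $U_{r}$, give $\liminf R(t)\geq r$ for every $r<r_{d}$. For $d\geq3$ the matching upper bound follows from Theorem \ref{finite}(a), because $N_{c}/v\to\zeta(s)$ and $\Delta/v\to0$.

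For $d=2$, suppose that $R(t)\geq r>\pi$ along a sequence $t\to0$. The inverse functions $z_{t}(\rho)$ are injective on $|\rho|<r$, with $z_{t}(0)=0$ and $z_{t}'(0)\to1$. By Koebe's growth theorem they form a normal family. Their Taylor coefficients tend to those of $1-e^{-\rho}$, so they converge to this function. By Hurwitz's theorem the limit is injective on $|\rho|<r$. But it takes the same value at $\pm i\pi$, a contradiction.

(b) Fix $r<r'<r_{d}$. Like $F_{t}$, the function $g$ has only one zero in $\Omega$, as eq.~(\ref{int}) shows. The Rouch\'e argument therefore shows that $g$ maps $\{|g|<r_{d}\}$ conformally onto a disc. So $\gamma=\partial U_{r'}$ is an analytic Jordan curve about $0$. Since $F_{t}$ has no other zero in $\Omega$, we may use $\gamma$ in eq.~(\ref{contour}). Put
\[
G_{\tau}(z)=\sum_{k\leq M}a_{k}\tau^{2k}g_{s-k}(z),\qquad\beta_{n}(\tau)=\frac{1}{2\pi in}\oint_{\gamma}G_{\tau}^{1-n}\frac{dz}{z}.
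\]
For small $t$, and complex $\tau$ in a small disc $|\tau|\leq\tau_{0}$, both $F_{t}$ and $G_{\tau}$ lie within $r'-r$ of $g$ on $\gamma$. The segment joining their values then stays in $|\rho|\geq r$, so
\[
|F_{t}^{1-n}-G_{\sqrt t}^{1-n}|\leq(n-1)r^{-n}|F_{t}-G_{\sqrt t}|.
\]
By Lemma \ref{slit}, $|b_{n}(t)-\beta_{n}(\sqrt t)|\leq Ct^{M+1/2}r^{-n}$.

Moreover $\beta_{n}$ is analytic and bounded by $Cr^{-n}$ on $|\tau|\leq\tau_{0}$. Cauchy's estimates bound its Taylor coefficients through order $2M$ by $Cr^{-n}$, and the Taylor remainder by $C|\tau|^{2M+1}r^{-n}$. By uniqueness of asymptotic expansions, these coefficients are the $b_{n,k}$. This proves eq.~(\ref{uniform}).

Finally, eq.~(\ref{uniform}) implies $R(t)\geq r$ for small $t$. By (a), it cannot hold with $r>r_{d}$.
\end{proof}

\section{Examples}

\subsection{$d$-dimensional confined space}

For a boundary of area $S$, one has $B_{1/2}=\mp\sqrt\pi S/2$, with the upper sign for Dirichlet and the lower sign for Neumann conditions \cite{Vassilevich}. The relative correction $\eta$ to $b_{2}$ is, to all orders,
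\begin{equation}
1+\eta\sim\exp\Big[\pm\frac{2-\sqrt2}{4}\frac{S\lambda}{V}+\sum_{k\geq3/2}(2^{k}-2)c_{k}t^{k}\Big]. \label{eta}
\end{equation}
The first two orders reproduce the Dirichlet result of \cite{XX}.

Theorem \ref{main} and eq.~(\ref{lead}) give the correction to the full pressure. For $0<\rho<r_{d}$ and $g_{s}(z)=\rho$,
\[
p=g_{s+1}\mp\frac{S\lambda}{4V}\left[g_{s+1/2}-\frac{g_{s}g_{s-1/2}}{g_{s-1}}\right]+O(t).
\]
For $0<z<1$, H\"older's inequality shows that $\ln g_{\sigma}(z)$ is strictly convex in $\sigma$. The bracket is therefore positive. A Dirichlet wall lowers the Bose pressure, and so reinforces the exchange interaction, at every density in this range. A Neumann wall does the opposite.

A Dirichlet wall also shortens the range of convergence. In three dimensions, with $\bar L=V^{1/3}$, eq.~(\ref{R3}) becomes
\[
R\leq\zeta(\tfrac32)-\frac{S\lambda}{2V}\ln\frac{\bar L}{\lambda}+O(\lambda/\bar L).
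\]

\subsection{$d$-dimensional sphere}

Consider first any closed manifold with no potential. Write $\mathcal S$ for the scalar curvature and $\langle\cdot\rangle$ for the volume average. The known coefficients \cite{Vassilevich} are $a_{1}=\langle\mathcal S\rangle/6$ and $a_{2}=\langle5\mathcal S^{2}-2|\mathrm{Ric}|^{2}+2|\mathrm{Riem}|^{2}\rangle/360$. Hence
\[
c_{2}=\frac{\langle\mathcal S^{2}\rangle-\langle\mathcal S\rangle^{2}}{72}+\frac{\langle|\mathrm{Riem}|^{2}-|\mathrm{Ric}|^{2}\rangle}{180}.
\]
By log-convexity, the bracket in eq.~(\ref{lead}) is negative for $k=2$. Throughout $0<\rho<r_{d}$, curvature therefore reinforces the exchange interaction if $c_{2}>0$ and weakens it if $c_{2}<0$.

The combination $|\mathrm{Riem}|^{2}-|\mathrm{Ric}|^{2}$ equals $\mathcal S^{2}/2$ for $d=2$ and $3|\mathrm{Ric}|^{2}-\mathcal S^{2}\geq0$ for $d=3$. This positivity is familiar in spectral geometry \cite{Berger}. It shows that reinforcement occurs on every non-flat closed surface, and on every closed $3$-manifold whose sectional curvature is not constant.

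For $d=2$, eq.~(\ref{lead}) equals $c_{2}(e^{\rho}-1-\rho e^{\rho})$, so $b_{n,2}=-c_{2}(n-1)/n!$ for all $n$. For $S^{d}$ with sectional curvature $\kappa$,
\[
c_{2}=\frac{d(d-1)(3-d)}{180}\kappa^{2},\qquad\eta=\frac{d(d-1)(3-d)}{1440}\,\frac{\kappa^{2}\lambda^{4}}{\pi^{2}}+O(\lambda^{6}).
\]
This agrees with the values tabulated in \cite{XX} for $2\leq d\leq10$.

The sphere $S^{3}$ is special. For unit radius the eigenvalues are $j^{2}-1$ with multiplicity $j^{2}$, for $j\geq1$. Poisson summation gives
\[
f(t)=e^{t}\sum_{m\in\mathbb Z}\Big(1-\frac{2\pi^{2}m^{2}}{t}\Big)e^{-\pi^{2}m^{2}/t}.
\]
Hence $b_{n,k}=0$ for all $k>0$. The agreement with flat space stated in \cite{XX} thus holds for each coefficient to all orders in $t$, but it is not exact. The exponentially small terms reduce the radius from about $18.5$ to less than $\zeta(3/2)$. In Appendix C we prove the following.

\begin{theorem}\label{sphere}
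On a three-dimensional sphere of radius $\ell$, as $\lambda/\ell\to0$,
\[
R=\zeta(\tfrac32)-\frac{\lambda}{4\pi\ell}\ln\frac{\ell}{\lambda}+O(\lambda/\ell).
\]
\end{theorem}

On $S^{3}$ both $N_{c}/v-\zeta(3/2)$ and $\Delta/v$ are $O(\lambda/\ell)$. The restriction $d\geq4$ in Theorem \ref{finite}(b) therefore cannot be removed.

\section{Discussion and Conclusion}

For fermions one replaces $(z,\rho,p)$ by $(-z,-\rho,-p)$, which multiplies $b_{n}$ by $(-1)^{n-1}$. The remainder bound and all values of the radius carry over. In particular, the virial series of a Fermi gas in a large three-dimensional container stops converging near the Bose condensation density, although the Fermi gas has no transition there.

The proofs of Theorems \ref{main} and \ref{finite} use only the expansion (\ref{hk}) and the simplicity of the ground state. They therefore also cover a three-dimensional harmonic trap, for which $s=3$ and $v$ is the leading term of $K(t)$. For $d=2$ and $d=3$ we have not found the finite-size shift of the radius for a general shape.

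In summary, eq.~(\ref{bnk}) expresses all virial coefficients by heat kernel coefficients, and eq.~(\ref{uniform}) controls the error in all of them at once. The series converges up to $\rho=\pi$ in two dimensions and up to $\rho=\zeta(d/2)$ in higher dimensions, as the container becomes large. For $d=2,3$ each $b_{n}(t)$ tends to its flat value while the radius does not, so the limits $n\to\infty$ and $V\to\infty$ do not commute. This is an explicit instance of the order-of-limits problem that Yang and Lee \cite{YL} raised for Mayer's theory.

\section*{Appendix A}

We prove Lemma \ref{poly}. We use the standard formulas \cite{Erdelyi}
\begin{align}
g_{s}(e^{\mu})&=\frac{1}{\Gamma(s)}\int_{0}^{\infty}\frac{x^{s-1}dx}{e^{x-\mu}-1}, \label{int}\\
g_{s}(e^{\mu})&=\Gamma(1-s)(-\mu)^{s-1}+\sum_{k=0}^{\infty}\zeta(s-k)\frac{\mu^{k}}{k!},\qquad|\mu|<2\pi. \label{ser}
\end{align}
For integer $s$, the two singular terms in eq.~(\ref{ser}) are replaced by $[H_{s-1}-\ln(-\mu)]\mu^{s-1}/(s-1)!$, where $H_{s-1}$ is the harmonic number.

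Eq.~(\ref{ser}) gives continuity at $z=1$. For $0\leq\im\mu\leq\pi$, move the contour in eq.~(\ref{int}) to run from $0$ to $-i\pi/2$ and then horizontally to infinity. This gives continuity up to the rest of the cut. On the horizontal part, $1/(e^{x-\mu}-1)$ differs by $O(e^{-|\re(x-\mu)|})$ from $-1$ when $\re x<\re\mu$, and from $0$ otherwise. Hence $g\sim-(\re\mu)^{s}/\Gamma(s+1)$ uniformly as $\re\mu\to\infty$.

Now take $z=e^{\mu}+i0$ with $\mu>0$. Then $\im g=\pi\mu^{s-1}/\Gamma(s)$, and $\re g$ is the principal value of eq.~(\ref{int}).

(1) $d=3$. For $\mu>1$, $|g|^{2}>4\pi>\zeta(3/2)^{2}$. For $k\geq2$, the functional equation of $\zeta$ gives $|\zeta(\frac32-k)|/k!\leq2(2\pi)^{1/2-k}$, and these bounds sum to less than $0.2$. Also $\zeta(\frac12)>-1.5$. So for $\mu\leq1$, eq.~(\ref{ser}) gives $\re g\geq\zeta(\frac32)-2\mu>0$, and
\[
|g|^{2}\geq\zeta(\tfrac32)^{2}+4\mu[\pi-\zeta(\tfrac32)]>\zeta(\tfrac32)^{2}.
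\]

(2) $d=4$. Here $\partial_{\mu}\re g=-\ln(e^{\mu}-1)$, so $\re g>\zeta(2)$ for $0<\mu\leq\ln2$. For larger $\mu$, $\im g>\pi\ln2>\zeta(2)$.

(3) $d\geq5$. Here $\partial_{\mu}\re g=\re g_{s-1}$. Pairing the points $x=\mu\pm y$ gives
\[
\Gamma(s-1)\re g_{s-1}>\int_{0}^{\mu}\frac{(\mu+y)^{s-2}-e^{y}(\mu-y)^{s-2}}{e^{y}-1}\,dy.
\]
Since $\ln\frac{\mu+y}{\mu-y}\geq2y/\mu$, the integrand is nonnegative for $\mu\leq2(s-2)$. So $\re g>\zeta(s)$ in this range. For larger $\mu$, $\im g>\pi[2(s-2)]^{s-1}/\Gamma(s)$. This bound equals $4\sqrt\pi/3$ for $d=5$. For $d\geq6$ it is at least $\pi$, because $2(s-2)\geq s-1$ and $\Gamma(s)\leq(s-1)^{s-1}$. Both values exceed $\zeta(2)>\zeta(s)$.

\section*{Appendix B}

We prove the lower bound in Theorem \ref{finite}(b). The same construction of an admissible set is used in Appendix C.

Fix a small neighbourhood $\mathcal B$ of $z=1$. By Lemma \ref{poly}, for all small $\epsilon'>0$ the part of $\{|g|\leq\zeta(s)+\epsilon'\}$ outside $\mathcal B$ lies in a compact subset of $\Omega$. Let $W\subset\overline{\mathcal B}$ be closed and contain a relative neighbourhood of the cut in $\overline{\mathcal B}$. Then
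\begin{equation}
U=\{z\in\Omega:|g(z)|<\zeta(s)+\epsilon'\}\setminus W \label{U}
\end{equation}
is admissible. Each point of $\partial U$ lies on $\partial W$ or on the level set $|g|=\zeta(s)+\epsilon'$.

Now let $d\geq4$. With $w$ and $\delta$ as in eqs.~(\ref{w}) and (\ref{circle}), take
\[
\mathcal B=\{|w|<\epsilon\},\qquad W=\{|w|\leq\delta\}\cup\{|w|\leq\epsilon,\ |\arg w|\geq3\pi/4\}.
\]
Here $\epsilon<1/20$ is fixed below, and $\delta<\epsilon$ for small $t$. We examine each possible part of $\partial U$.

(1) On $|w|=\delta$, eq.~(\ref{circle}) gives $v|F_{t}|\geq N_{c}-3\Delta-2$.

(2) Consider the segment $w=\tau e^{3\pi i/4}$, $\delta\leq\tau\leq\epsilon$. Its conjugate is the same by symmetry. With $y_{j}=e^{-tE_{j}}$ and $\theta_{j}=1-y_{j}$, we have $N_{e}=\sum_{j\geq1}y_{j}/(w+\theta_{j})$, so
\[
\partial_{\tau}\re N_{e}=\sum_{j\geq1}y_{j}\re\frac{e^{-i\pi/4}}{(w+\theta_{j})^{2}}.
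\]
A term with $\theta_{j}\geq10\tau$ is at least $y_{j}/(3\theta_{j}^{2})$, because $\pi/4+2\arcsin\frac1{10}<\pi/3$. Any other term is at least $-2/\tau^{2}$. By Weyl's law and $E_{1}>0$, there are at most $Cv\tau^{s}$ such terms. Therefore
\[
\frac1v\,\partial_{\tau}\re N_{e}\geq\frac{1}{3v}\sum_{\theta_{j}\geq10\epsilon}\frac{y_{j}}{\theta_{j}^{2}}-2C\epsilon^{s-2}.
\]
As $t\to0$, Weyl's law shows that the first term tends to
\[
\frac{1}{3\Gamma(s)}\int_{1-e^{-x}\geq10\epsilon}\frac{x^{s-1}e^{-x}\,dx}{(1-e^{-x})^{2}}.
\]
As $\epsilon\to0$, this increases to $\zeta(s-1)/3$ for $d\geq5$ and to infinity for $d=4$. We can thus fix $\epsilon$ so that $\re N_{e}$ increases along the segment for all small $t$. Eq.~(\ref{circle}) and $|1/w|\leq2+2\Delta$ then give $v\re F_{t}\geq N_{c}-3\Delta-2$.

(3) By eq.~(\ref{ser}), $g=\zeta(s)-wA\,[1+o(1)]$ as $w\to0$, where $A=\zeta(s-1)$ for $d\geq5$ and $A=\ln(1/|w|)$ for $d=4$. For small $\epsilon$, this gives $\re g>\zeta(s)$ on the arc $|w|=\epsilon$, $|\arg w|\geq3\pi/4$. For small $\epsilon'$, that arc does not meet $\partial U$.

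(4) The remaining part of $\partial U$ lies on the level set. It stays away from $z=1$ by continuity of $g$, so it lies in a compact subset of $\Omega$ independent of $t$. By Lemma \ref{slit}, $|F_{t}|\geq\zeta(s)+\epsilon'/2>N_{c}/v$ there for small $t$.

Lemma \ref{minimax} now gives $vR\geq N_{c}-3\Delta-2$.

\section*{Appendix C}

We prove Theorem \ref{sphere}. Take $\ell=1$, and write $h=\sqrt t$ and $\zeta=\zeta(3/2)$. We shift the eigenvalues to $j^{2}$. This rescales $z$ by $e^{t}$, so that the cut in Lemma \ref{minimax} starts at $e^{t}$. Admissible sets remain admissible, and $F_{t}\to g$ on compact subsets of $\Omega$ as before.

Put $z=e^{-q^{2}}$ with $\re q>0$ and $|q|\leq\frac12$. Since $V=2\pi^{2}$,
\[
F_{t}=\frac{2h}{\sqrt\pi}\sum_{j\in\mathbb Z}\varphi(hj),\qquad\varphi(x)=\frac{x^{2}}{e^{x^{2}+q^{2}}-1}.
\]
The only poles of $\varphi$ in $|\im x|\leq1$ are $x=\pm iq$. Shifting the contour gives $\int\varphi(x)e^{i\omega x}dx=-\pi qe^{-\omega q}+O(e^{-\omega})$ for $\omega>0$, uniformly in $q$. By Poisson summation,
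\begin{equation}
F_{t}=G(q)-\frac{4\sqrt\pi\,q}{e^{u}-1}+O(e^{-2\pi/h}),\qquad u=\frac{2\pi q}{h}. \label{poisson}
\end{equation}
Here, by eq.~(\ref{ser}),
\[
G(q)=g(e^{-q^{2}})=\zeta-2\sqrt\pi\,q-\zeta(\tfrac12)q^{2}+O(q^{4})
\]
is analytic at $q=0$. By continuity, eq.~(\ref{poisson}) also holds for $\re q=0$ away from the poles.

\emph{Upper bound.} Choose $Y\equiv\pi/2\pmod{2\pi}$ with $Y=h^{-1/2}+O(1)$. Let $u$ run along straight segments from $+\infty$ to $Y$, then to $Y+iY$, and then to $iY$. This is a path from $z=0$ to the cut. On the first segment $F_{t}$ is positive and increasing. On the other two $q=O(\sqrt h)$, and eq.~(\ref{poisson}) becomes
\[
F_{t}=\zeta-\frac{h}{\sqrt\pi}\,u\coth\frac u2+O(h).
\]
On the second segment $u\coth(u/2)=u+o(1)$. On the third, $u=\xi+iY$ and $\coth(u/2)=\tanh\xi-i/\cosh\xi$, so
\[
\re\Big(u\coth\frac u2\Big)=\xi\tanh\xi+\frac{Y}{\cosh\xi}\geq\xi-1+Ye^{-\xi}\geq\ln Y.
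\]
On both segments $F_{t}-\zeta=O(\sqrt h)$, so $|F_{t}|=\re F_{t}+O(h)$. Lemma \ref{minimax} gives
\begin{equation}
R\leq\zeta-\frac{h}{2\sqrt\pi}\ln\frac1h+O(h). \label{up}
\end{equation}

\emph{Lower bound.} Put $y_{*}=(h/4\pi)\ln(1/h)$. We use the set (\ref{U}) with
\[
\mathcal B=\{|q|<\epsilon\},\qquad W=\{|q|\leq\epsilon,\ 0\leq\re q\leq y_{*}\}.
\]
For $\re q\geq y_{*}$ we have $|e^{u}|\geq h^{-1/2}$, so eq.~(\ref{poisson}) gives
\begin{equation}
|F_{t}-G|\leq C\sqrt h\,|q|+O(e^{-2\pi/h}). \label{err}
\end{equation}
The function $|G(y+ia)|$ is smooth near the origin and even in $a$. Its expansion is
\[
|G(y+ia)|=\zeta-2\sqrt\pi\,y+ca^{2}+O(y^{2}+|y|a^{2}+a^{4}),\qquad c=\frac{2\pi}{\zeta}+\zeta(\tfrac12)>0.
\]
Fix $\epsilon$ small. On the part $q=y_{*}+ia$ of $\partial W$,
\[
|F_{t}|\geq\zeta-2\sqrt\pi\,y_{*}+\tfrac12ca^{2}-C\sqrt h\,|a|-O(h)\geq\zeta-2\sqrt\pi\,y_{*}-O(h).
\]
On the part $|q|=\epsilon$ of $\partial W$, we have $|g|>\zeta+c\epsilon^{2}/4$ for small $h$. This part does not meet $\partial U$ if $\epsilon'<c\epsilon^{2}/4$. On the rest of $\partial U$, $|F_{t}|\to\zeta+\epsilon'$ uniformly, by eq.~(\ref{err}) inside $\mathcal B$ and by Lemma \ref{slit} outside it.

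Lemma \ref{minimax} gives $R\geq\zeta-2\sqrt\pi\,y_{*}-O(h)$, which matches eq.~(\ref{up}). Substituting $h=\lambda/(2\sqrt\pi)$ proves the theorem.

\end{document}
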